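\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{{\bf E}}
\newcommand{\F}{\mathbb F}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sum-capture beyond the Fourier bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $A$ a random subset of size $q=N^\alpha$ of an abelian group of order $N$, let $\mu(A)$ be the maximum, over $q$-sets $B$ and $C$, of the number of $(x,y)\in B\times C$ with $x+y\in A$. We disprove the conjecture of Mennink and Preneel that $\mu(A)=O(q\log N)$ for $\alpha\leq 1/2$, and we lower the best known exponent for $\mu(A)$ for every $\alpha<3/5$. In $\F_2^n$ with $q=2^{n/2}$, our results say that with high probability
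$$\Omega(qn^2/\log n)\leq \mu(A)\leq q^{5/4+o(1)}.$$
\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $N$. For $A,B,C\sub G$ set
$$e_A(B,C)=|\{(x,y)\in B\times C: x+y\in A\}|,\qquad
\mu_s(A)=\max_{|B|,|C|\leq s}e_A(B,C),$$
and $\mu(A)=\mu_{|A|}(A)$. The {\em sum-capture problem} asks for the typical size of $\mu(A)$ when $A$ is a uniformly random $q$-subset of $G$. In other words, it asks how dense a small subgraph of a random Cayley sum graph can be. It arises in property testing \cite{AKKR} and in security proofs for hash functions, signatures and block ciphers \cite{MP,KPS,CLLSS}; see Steinberger \cite{Ste} for an account.

We take $q=N^{\alpha+o(1)}$ with $\alpha\in(0,1)$ fixed, and ``w.h.p.'' means with probability tending to 1 as $N\to\infty$. It is easy to see that $\mu(A)\geq\max\{q,q^3/N\}$ for every $A$. For a random graph with independent edges, a union bound over $B$ and $C$ gives a matching upper bound up to a logarithmic factor. The trouble in a Cayley graph is that one element of $A$ can supply as many as $q$ edges between $B$ and $C$, so the upper tail of $e_A(B,C)$ can be far too heavy for this union bound. Mennink and Preneel \cite{MP} proposed the following (we use the formulation in \cite{Ste}).

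\begin{conj}\label{MPconj}
There are constants $C_1,C_2$ such that for $G=\F_2^n$, w.h.p.

\noindent{\rm (i)} $\mu(A)<C_1q\log N$ if $q\leq N^{1/2}$;

\noindent{\rm (ii)} $\mu(A)<C_2q^{3/2}$ if $q\leq N^{2/3}$.
\end{conj}

A Fourier argument of Babai \cite{Bab}, found again by Steinberger \cite{Ste}, shows that w.h.p.
$$\mu(A)\leq q^3/N+O(q^{3/2}\log^{1/2}N).$$
This nearly gives (ii) and is sharp for $\alpha>2/3$, where the order of magnitude had also been found by Alon, Kaufman, Krivelevich and Ron \cite{AKKR}. For $\alpha\leq 1/4$, Kiltz, Pietrzak and Szegedy \cite{KPS} proved that w.h.p.
\begin{equation}\label{kps}
\mu(A)\leq q^{1+2\alpha}.
\end{equation}
Part (i), and any improvement of these exponents for $\alpha<2/3$, were left as open problems in \cite{Ste}.

More recently Alon and Pham \cite{AP} bounded independence numbers of sparse random Cayley graphs by approximating the sets of popular sums; see also Li \cite{Li} for lower bounds on edge counts. Their argument applies to upper bounds as well. As we check in Section \ref{UB}, it gives w.h.p.
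\begin{equation}\label{ap}
\mu(A)=O(q^3/N+q^{4/3}\log^2N).
\end{equation}
This contains (ii) and is sharp for $\alpha>3/5$. We regard \eqref{kps} and \eqref{ap} as the state of the art.

Our main result improves on them for every $\alpha<3/5$, and our second result shows that (i) is false.

\begin{thm}\label{upper}
Fix $\alpha\in(0,1)$ and $\sigma\in(0,1]$, and set $\beta=1-\alpha$. If $s=N^{\sigma+o(1)}$, then w.h.p. $\mu_s(A)\leq sN^{f+o(1)}$, where
$$f=\begin{cases}
\sigma^2/(4\beta)&\text{if }\sigma\leq\beta,\\
\sigma/2-\beta/4&\text{if }\beta\leq\sigma\leq 3\beta/2,\\
\sigma-\beta&\text{if }\sigma\geq 3\beta/2.
\end{cases}$$
In particular, w.h.p.
$$\mu(A)\leq\begin{cases}
q^{1+\alpha/(4-4\alpha)+o(1)}&\text{if }\alpha\leq 1/2,\\
q^{7/4}N^{-1/4+o(1)}&\text{if }1/2\leq\alpha\leq 3/5.
\end{cases}$$
\end{thm}

\begin{thm}\label{lower}
Let $G=\F_2^n$ and $q=2^d$, where $w:=n-2d$ satisfies $0\leq w\leq n/10$. Then w.h.p.
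$$\mu(A)\geq q\left\lfloor \frac{n^2}{200(w+\log_2n)}\right\rfloor .$$
\end{thm}

\noindent{\em Remarks.}
1. At $\alpha=1/2$, the case of interest for collision resistance in \cite{MP}, the exponent of $q$ drops to $5/4$. For small $\alpha$, the excess $2\alpha$ in \eqref{kps} is divided by about 8. The third range of Theorem \ref{upper} is tight, but it needs nothing beyond the method of \cite{AP}.

\medskip\noindent
2. With $w=0$, Theorem \ref{lower} contradicts (i) by a factor of order $n/\log n$. With $w=(1-2\alpha)n$, it shows that no single $C_1$ serves for all fixed $\alpha<1/2$ either. We do not decide the weaker form of (i) in which $\log N$ is replaced by a power of $\log N$; see Section \ref{CR}.

\medskip\noindent
3. Commutativity is needed only for the inequality $\kappa\geq2\delta$ in Lemma \ref{Lreg}; without it one still has $\kappa\geq\delta$. So the same proof, with words in place of signed sums, gives $\mu_s(A)\leq sN^{\sigma^2/(4\beta)+o(1)}$ for every $\sigma$ and in every finite group.

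\medskip
Section \ref{Red} restates Theorem \ref{upper} in a more convenient form, and Section \ref{UB} gives the only two facts about random sets that its proof uses. The remaining steps are listed in Section \ref{Out} and carried out in Sections \ref{Prep}--\ref{PComp}. Theorem \ref{lower} is proved in Section \ref{PLow}, and Section \ref{CR} discusses what is left.

\section{Reduction}\label{Red}

Call $A$ {\em $p$-random} if it contains each element of $G$ with probability $p$, independently. We will prove the following statement.

\begin{thm}\label{main}
Fix $\beta\in(0,1)$, $\sigma\in(0,1]$ and $\delta>\max\{0,\sigma-\beta\}$, and suppose
\begin{equation}\label{hyp}
\kappa(\sigma-\kappa)<\beta\delta\quad\text{for all }\kappa\geq 2\delta .
\end{equation}
If $A$ is $p$-random with $p=N^{-\beta+o(1)}$, and $s=N^{\sigma+o(1)}$, then w.h.p. $\mu_s(A)<sN^\delta$.
\end{thm}

To deduce Theorem \ref{upper}, take $p=2q/N$. A uniform $q$-set and a $p$-random set can be coupled so that w.h.p. the first is contained in the second, and $\mu_s$ is increasing. Since $f\geq\max\{0,\sigma-\beta\}$, it remains to check \eqref{hyp} for each $\delta>f$. If $\sigma\leq\beta$, then $\kappa(\sigma-\kappa)\leq\sigma^2/4<\beta\delta$. If $\sigma\geq\beta$, then $\kappa\geq2\delta>\sigma-\beta/2\geq\sigma/2$, and so
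$$\kappa(\sigma-\kappa)\leq(\sigma-\beta/2)\beta/2<\beta\delta .$$

\section{Two union bounds}\label{UB}

In this section $A$ is $p$-random. Given $B$ and $C$, let $r(a)$ be the number of $(x,y)\in B\times C$ with $x+y=a$. The two approximations in the proof of the first lemma are essentially those of Alon and Pham \cite{AP}.

\begin{lemma}\label{Lpop}
W.h.p., for all integers $1\leq\lambda\leq v\leq N$ and all $B,C$ of size at most $v$,
$$|A\cap\{r\geq\lambda\}|\leq 6p\,|\{r\geq\lambda/4\}|
+O\left(\min\{v\lambda^{-1/2},v^2\lambda^{-2}\}\log^2N\right).$$
\end{lemma}

\begin{proof}
Fix $v$ and $\lambda$, and let $M=K\min\{v\lambda^{-1/2},v^2\lambda^{-2}\}\log^2N$ with $K$ a large constant. Note that $M\geq\log^2N$. We will find a family of at most $e^M$ sets, not depending on $A$, which for each $B,C$ contains some $U$ with
\begin{equation}\label{sand}
\{r\geq\lambda\}\sub U\sub\{r\geq\lambda/4\}.
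\end{equation}
This is enough, since the Chernoff bound gives $\Pr(|A\cap U|\geq 6p|U|+2M)\leq 2^{-2M}$, and we may sum over $U$, $v$ and $\lambda$. There is one construction for each term of the minimum.

First let $\rho=\min\{1,(24\lambda^{-1}\log N)^{1/2}\}$. Take independent $\rho$-random subsets $B'\sub B$ and $C'\sub C$, with representation function $r'$. Then $r'(a)$ has distribution ${\rm Bin}(r(a),\rho^2)$. So with positive probability $U=\{r'\geq\rho^2\lambda/2\}$ satisfies \eqref{sand} and $|B'|+|C'|\leq4\rho v$. Only $N^{O(\rho v)}$ sets arise in this way.

Second, by Parseval and Cauchy--Schwarz, $r=\sum_\chi c_\chi\chi$ with $\sum|c_\chi|\leq v$, where $\chi$ runs over the characters of $G$. Thus $r/(2v)$ is a convex combination of $0$ and the functions $\pm{\rm Re}\,\chi$, $\pm{\rm Im}\,\chi$. By Hoeffding's inequality, some average $\psi$ of $O(v^2\lambda^{-2}\log N)$ of these functions satisfies $\|r-2v\psi\|_\infty\leq\lambda/4$. We then take $U=\{2v\psi\geq\lambda/2\}$.
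\end{proof}

For \eqref{ap}, take $v=q$, multiply the bound in the lemma by $\lambda$, and sum over $\lambda=1,2,4,\ldots$. The left side is then at least $e_A(B,C)$, and the right side is $O(pq^2+q^{4/3}\log^2N)$.

\medskip
The second lemma says that many elements of $A$ cannot be generated cheaply from a small amount of data. Let $L$ be a positive integer. A {\em seed} is an element of $G^L$. For $1\leq c,g\leq L$, a {\em rule} of {\em cost} $c$ and {\em gain} $g$ is a map $(G^L)^c\to G^g$, each coordinate of which is a fixed signed sum of at most $L$ entries of the input. Say $A$ is {\em $L$-compressible} if there are such a rule, a nonempty set $W$ of seeds, and $z$ members of $W^c$ such that

\medskip
(C1) the $gz$ outputs of the rule on these inputs are distinct elements of $A$;

(C2) $|W|\leq N^{-1/L}z$;

(C3) $z^{c-1}p^g\leq1$.

\begin{lemma}\label{Linc}
For each fixed $L$, w.h.p. $A$ is not $L$-compressible.
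\end{lemma}

\begin{proof}
There are $O_L(1)$ rules. Fix one, and fix $z\geq N^{1/L}$ satisfying (C3). There are at most $N^{LN^{-1/L}z}$ choices for $W$, and then at most
$$(e|W|^c/z)^z\leq(eN^{-1/L}z^{c-1})^z$$
choices for the set of inputs. A choice with distinct outputs satisfies (C1) with probability $p^{gz}$. For large $N$ the product of these three quantities is at most
$$\left(eN^{LN^{-1/L}}N^{-1/L}\right)^z<2^{-z},$$
and summing over $z\geq N^{1/L}$ gives the lemma.
\end{proof}

\section{Outline}\label{Out}

Suppose Theorem \ref{main} fails for some sequence of groups. By Lemma \ref{Linc}, there is an $L_N\to\infty$ such that w.h.p. $A$ is not $L$-compressible for any $L\leq L_N$. So along a subsequence we may fix sets $A,B,C$ for which

\begin{itemize}
\item $A$ satisfies the conclusion of Lemma \ref{Lpop};
\item for each fixed $L$, $A$ is not $L$-compressible once $N$ is large;
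\item $|B|,|C|\leq s$ and $e_A(B,C)\geq sN^\delta$.
\end{itemize}
From now on $A$ is deterministic, and we will contradict the second of these properties. We write $X\lesssim Y$ for $X\leq N^{o(1)}Y$, and $X\approx Y$ if also $Y\lesssim X$. We pass to further subsequences whenever we need finitely many bounded exponents to converge.

Let $\Gamma$ be the bipartite graph on disjoint copies of $B$ and $C$ in which $xy$ is an edge, of {\em color} $x+y$, when $x+y\in A$. This coloring is proper. We begin by making degrees and color classes even.

\begin{lemma}\label{Lreg}
There are constants $\nu\leq\sigma$ and $\kappa$, and a subgraph $H$ of $\Gamma$ with $\approx N^\nu$ vertices, $\approx N^{\nu+\delta}$ edges and maximum degree $\approx N^\delta$, which uses $\approx N^\kappa$ colors, each on $\approx N^{\nu+\delta-\kappa}$ edges. Moreover
$$2\delta\leq\kappa\leq\nu-\delta<\beta .$$
\end{lemma}

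By \eqref{hyp} we have $\kappa(\nu-\kappa)<\beta\delta$. So a rational $k$ slightly less than $\beta/\kappa$ satisfies
\begin{equation}\label{k}
k>1,\qquad k\kappa<\beta,\qquad \nu-k\delta<\kappa .
\end{equation}
Fix such a $k$. Our aim is to generate about $N^\kappa$ of the colors of $H$ from far fewer seeds, by a rule with $c-1\leq kg$. The second inequality in \eqref{k} will then give (C3).

The third inequality is related to a theorem of Janzer, Sudakov and Tomon \cite{JST}. They show that a graph with $v$ vertices and average degree $D\leq v^{1/k}$ has a subgraph of average degree $2k/(k-1)$ on at most about $vD^{-k}$ vertices. Such a subgraph has roughly one independent cycle for every $k$ edges, and each cycle gives a relation among colors. We cannot use this directly, because the relations may be trivial or dependent. Like \cite{JST}, however, we work with the balanced trees of Bukh and Conlon \cite{BC}. (Similar trees appear in the densest subgraph algorithm of \cite{BCCFV}.)

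\begin{lemma}\label{Ltree}
There is a tree $T$, with $t$ edges and $\ell$ leaves, such that $t=k(\ell-1)$ and the following holds. Every $P\sub E(T)$ contains a set $Q$ with $|Q|\geq|P|/k$ for which each component of $T-Q$ contains a leaf of $T$.
\end{lemma}

Let $R$ be the set of leaves of $T$ and $Z=R\cup E(T)$. A {\em copy} of $T$ is a homomorphism $\phi:T\to H$ that sends a fixed one of the two vertex classes of $T$ to the $B$-side. For $e\in E(T)$, let $\phi(e)$ be the color of the image of $e$. We identify $\phi$ with the vector $(\phi(i):i\in Z)\in G^Z$, which determines it, and write $\phi_I$ for its projection to $I\sub Z$. An {\em $I$-fiber} of a family of copies is a nonempty set consisting of all members with a given $\phi_I$.

\begin{lemma}\label{Lfam}
There are a family $\Phi$ of copies and constants $h(I)$, $I\sub Z$, with the following properties.

\noindent{\rm (a)} If $e\neq e'$ are edges of $T$, then $\phi(e)\neq\phi'(e')$ for all $\phi,\phi'\in\Phi$.

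\noindent{\rm (b)} $\Phi$ has $\approx N^{h(I)}$ $I$-fibers, each of size $\approx N^{h(Z)-h(I)}$ (uniformly).

\noindent{\rm (c)} $h$ is increasing and subadditive, $h(Z)=\nu+t\delta$, and $h(\{y\})\leq\nu$ for $y\in R$.

\noindent{\rm (d)} If $I$ contains a leaf and $i$ edges, then $h(I)\geq\nu+i\delta$.

\noindent{\rm (e)} If $I$ contains $i\geq1$ edges, then $h(I)\geq\kappa+(i-1)\delta$.
\end{lemma}

One would like to take a random set of vertices as seeds and use the copies whose leaves all lie in this set. But leaves may be strongly correlated, and then these copies may keep repeating the same colors. The next lemma is the main point of the proof. It groups correlated leaves, together with the colors they determine, into {\em blocks}, each of which will be supplied by a single seed. For sets $S_1,\ldots,S_j$ and $J\sub[j]$, write $S_J=\bigcup_{i\in J}S_i$.

\begin{lemma}\label{Lblock}
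There are a partition $Z=S_1\cup\cdots\cup S_j\cup P$ and constants $\eps>0$ and $\tau\in(0,\kappa)$ such that

\noindent{\rm (a)} each $S_i$ contains a leaf, $\emptyset\neq P\sub E(T)$, and $|P|\geq k(j-1)$;

\noindent{\rm (b)} with $\xi=h(Z)-\tau+\sum_{i=1}^j(\tau-h(S_i))$, for all $e\in P$ and $\emptyset\neq J\sub[j]$,
$$h(Z)-h(S_J\cup\{e\})+\sum_{i\notin J}(\tau-h(S_i))\leq\xi-\eps .$$
\end{lemma}

Informally, if we select $N^\tau$ random values for each block, then we expect $N^{\tau+\xi}$ copies to have all their blocks selected. By (b), such a copy is expected to share both a block and a color on $P$ with only $N^{\xi-\eps}$ others. So the copies should show about $N^\eps$ times as many colors as there are seeds. The last lemma makes this precise.

\begin{lemma}\label{Lcomp}
There is a fixed $L$ such that $A$ is $L$-compressible for all large $N$.
\end{lemma}

This is the desired contradiction, so Theorem \ref{main} follows once Lemmas \ref{Lreg}--\ref{Lcomp} are proved.

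\section{Proofs of Lemmas \ref{Lreg}--\ref{Lfam}}\label{Prep}

\begin{proof}[Proof of Lemma \ref{Lreg}]
Let $D=\lfloor N^\delta/2\rfloor$. Since $\Gamma$ has at most $2s$ vertices and at least $2sD$ edges, it has a subgraph of minimum degree at least $D$. Call its sides $X$ and $Y$, with $|X|\geq|Y|$, and keep exactly $D$ edges at each vertex of $X$. The vertices of $Y$ that now have degree below $D/2$ meet at most half of the edges. So for some $d\geq D/2$, the set $Y'\sub Y$ of vertices with degree in $[d,2d)$ meets $\Omega(D|X|/\log N)$ edges. In particular $D|X|/d=O(|Y'|\log N)$.

Let $X'$ be a $D/(2d)$-random subset of $X$. By the inequalities of Chernoff and Markov, with positive probability every vertex of $Y'$ has between $D/4$ and $2D$ neighbors in $X'$, and $|X'|=O(|Y'|\log N)$. Fix such an $X'$ and let $v=\max\{|X'|,|Y'|\}\leq s$. The graph on $X'\cup Y'$ has $\approx vD$ edges and maximum degree at most $2D$.

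Choose $\lambda$, a power of 2, so that the colors appearing between $\lambda$ and $2\lambda$ times in this graph account for an $\Omega(1/\log N)$ fraction of its edges. Let $H$ be the spanning subgraph formed by these edges, and $m$ the number of its colors. We may assume $v\approx N^\nu$ and $m\approx N^\kappa$, so that $\lambda\approx N^{\nu+\delta-\kappa}$. This gives the first assertion.

Lemma \ref{Lpop}, applied to the two sides of $H$, gives
$$m\lesssim pv^2/\lambda+\min\{v\lambda^{-1/2},v^2\lambda^{-2}\}.$$
We have $\nu-\delta\leq\sigma-\delta<\beta$, so the exponent $\kappa+\nu-\delta-\beta$ of the first term is less than $\kappa$. Hence $\kappa\leq(\nu-\delta+\kappa)/2$ and $\kappa\leq2(\kappa-\delta)$, which are the remaining inequalities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ltree}]
Bukh and Conlon \cite{BC} (see also \cite[Section 2.2]{JST}) show that for any positive integers $u<t$ there is a tree with $t$ edges and $u$ non-leaves in which every set $S$ of non-leaves meets at least $(t/u)|S|$ edges. Take such a tree with $u/t=1-1/k$. Then $\ell-1=t-u=t/k$.

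Given $P$, suppose exactly $b$ components of $T-P$ contain no leaf of $T$, and let $S$ be the union of their vertex sets. Exactly $|S|-b$ of the edges meeting $S$ lie outside $P$, so
$$|P|\geq(t/u-1)|S|+b\geq(t/u)b .$$
Now restore edges of $P$ one at a time, each time choosing one that joins a component without a leaf of $T$ to another component. After $b$ steps every component contains a leaf of $T$. The set $Q$ of unrestored edges has size $|P|-b\geq|P|/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfam}]
Repeatedly deleting vertices of degree less than $|E(H)|/(2|V(H)|)$ leaves at least half of the edges of $H$. Embedding $T$ in the remaining graph one edge at a time, we find $\approx N^{\nu+t\delta}$ copies in which the $t$ colors are distinct. Assign to each color a uniformly random edge of $T$, independently. For some such assignment, at least a $t^{-t}$ fraction of these copies have $\phi(e)$ assigned to $e$ for every $e$. They form a family $\Phi_0$ satisfying (a).

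The next step is a standard uniformization (compare \cite{ANSTV}). Classify each $\phi\in\Phi_0$ by the vector $(d_I:I\sub Z)$, where $d_I$ is the size of its $I$-fiber in $\Phi_0$ rounded down to a power of 2. There are $M\leq(\log N)^{O(1)}$ classes. Let $\Phi_1$ be a largest one, with vector $(d_I)$. It has at most $|\Phi_0|/d_I$ $I$-fibers. As long as the current family has, for some $I$, an $I$-fiber of size less than $d_I/(2^{|Z|+1}M)$, delete that fiber. In all we delete at most $|\Phi_0|/(2M)\leq|\Phi_1|/2$ copies. The remaining family $\Phi$ has size $\approx N^{\nu+t\delta}$, and all its $I$-fibers have size $\approx d_I$. On a subsequence we get (b), and (c) is immediate.

Since the coloring is proper, the image of one end of an edge and the color of that edge determine the image of the other end. In (d), we may thus build any member of a given $I$-fiber outward from the known leaf, with $\lesssim N^\delta$ choices at each of the $t-i$ edges outside $I$ and at most one choice at the others. So $h(Z)-h(I)\leq(t-i)\delta$. In (e), we start instead from an edge of $I$, whose image can be chosen in $\lesssim N^{\nu+\delta-\kappa}$ ways. This gives $h(Z)-h(I)\leq\nu+\delta-\kappa+(t-i)\delta$.
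\end{proof}

\section{Proof of Lemma \ref{Lblock}}

We first choose a partition $R=R_1\cup\cdots\cup R_j$ and a number $\tau_0\in[0,\kappa)$.

\medskip\noindent
{\em Case} 1: $h(R)<h(Z)$. Take $j=1$ and $\tau_0=0$.

\medskip\noindent
{\em Case} 2: $h(R)=h(Z)$. Among the partitions of $R$ into $j\geq2$ nonempty parts (with $j$ allowed to vary), choose one minimizing
\begin{equation}\label{tau}
\tau_0=\frac{1}{j-1}\Big(\sum_{i=1}^jh(R_i)-h(Z)\Big).
\end{equation}
(For an entropy function $h$, this minimum is the multivariate mutual information of \cite{Chan}.) Subadditivity gives $\tau_0\geq0$. Comparing with the partition into singletons and using \eqref{k}, we have
\begin{equation}\label{tau2}
\tau_0\leq\frac{\ell\nu-\nu-t\delta}{\ell-1}=\nu-k\delta<\kappa .
\end{equation}

\medskip
In either case, say $R_i$ {\em determines} the edge $e$ if $h(R_i\cup\{e\})=h(R_i)$. Let $P$ be the set of edges not determined by any single $R_i$. Attach every other edge to one part that determines it, and let $S_i$ consist of $R_i$ and the edges attached to it. If $R_i$ determines $e$, then by Lemma \ref{Lfam}(b) the color $\phi(e)$ takes $N^{o(1)}$ values on each $R_i$-fiber. It follows that $h(S_i)=h(R_i)$. We may therefore fix $\eps>0$ so small that $\tau:=\tau_0+\eps<\kappa$ and
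\begin{equation}\label{gap}
h(S_i\cup\{e\})\geq h(S_i)+\eps\quad\text{for all $i\in[j]$ and $e\in P$.}
\end{equation}

\noindent{\em Proof of} (a). In Case 1 we only need $P\neq\emptyset$, which holds because $h(S_1)=h(R)<h(Z)$. In Case 2, \eqref{tau} and Lemma \ref{Lfam}(d) give
$$\nu+t\delta+(j-1)\tau_0=\sum_ih(S_i)\geq j\nu+(t-|P|)\delta .$$
With \eqref{tau2} this yields $|P|\delta\geq(j-1)(\nu-\tau_0)\geq(j-1)k\delta>0$.

\medskip\noindent{\em Proof of} (b). If $J=\{i\}$, then the left side of the inequality in (b) equals $\xi+h(S_i)-h(S_i\cup\{e\})$, and \eqref{gap} applies.

If $|J|\geq2$, then we are in Case 2, where $\xi=(j-1)\eps$. We claim that
$$h(S_J)+\sum_{i\notin J}h(S_i)-h(Z)\geq(j-|J|)\tau_0 .$$
For $J=[j]$ this holds because $h(R)=h(Z)$. For any other $J$, merging the parts $R_i$ with $i\in J$ gives a partition of $R$ into $j-|J|+1\geq2$ parts, and the claim follows from the minimality of $\tau_0$ and the monotonicity of $h$. So the left side in (b) is at most $(j-|J|)\eps\leq\xi-\eps$.\qed

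\section{Proof of Lemma \ref{Lcomp}}\label{PComp}

We first specify the rule. Let $Q\sub P$ be as in Lemma \ref{Ltree}, and set
$$g=|Q|,\qquad c=j+|P\sm Q| .$$
By Lemma \ref{Lblock}(a), we have $g\geq1$ and $g\geq|P|/k\geq j-1$. Hence
\begin{equation}\label{cost}
c-1=(j-1)+|P|-g\leq|P|\leq kg .
\end{equation}
Every vertex of $T$ is joined to a leaf by a path avoiding $Q$. So its image under a copy $\phi$ is an alternating sum of the colors on this path and the image of the leaf. Adding these expressions for the two ends of an edge $e\in Q$, we write $\phi(e)$ as a fixed signed sum of at most $|Z|$ coordinates of $\phi_{Z\sm Q}$.

Thus for any $L\geq|Z|$ there is a rule, of cost $c$ and gain $g$, that produces $\phi_Q$ from the seeds
$$\phi_{S_1},\ldots,\phi_{S_j}\quad\text{and}\quad\phi(e),~e\in P\sm Q,$$
each padded with zeros to length $L$.

\medskip
Next we choose the seeds. Fix $\eta$ with $0<\eta<\min\{\delta,\kappa-\tau,\eps/t\}$, and let $u=\lceil N^{\kappa-\tau-\eta}\rceil$. Make all of the following selections independently.
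\begin{itemize}
\item In each of $u$ {\em rounds}, and for each $i\in[j]$, select each member of $\{\phi_{S_i}:\phi\in\Phi\}$ with probability $N^{\tau-h(S_i)}$. (This is at most 1, since $\tau<\kappa<\nu\leq h(S_i)$.)
\item Once and for all, select each color of $H$ with probability $N^{-\eta}$.
\end{itemize}
The set $W$ of all selected seeds satisfies
\begin{equation}\label{EW}
\E|W|\lesssim uN^\tau+N^{\kappa-\eta}\approx N^{\kappa-\eta}.
\end{equation}

Call $(\iota,\phi)\in[u]\times\Phi$ a {\em candidate} if $\phi_{S_1},\ldots,\phi_{S_j}$ are all selected in round $\iota$, and the color $\phi(e)$ is selected for each $e\in P\sm Q$. The expected number of candidates is
$$\Lambda=u|\Phi|\,N^{\sum_i(\tau-h(S_i))-\eta|P\sm Q|}\approx N^{\kappa+\zeta},$$
where $\zeta=\xi-\eta(1+|P\sm Q|)$. Since $1+|P\sm Q|\leq t$, we have $\zeta\geq\xi-\eps$.

Let $\Delta(\iota,\phi)$ be the number of candidates $(\iota',\phi')$, including $(\iota,\phi)$ itself, with $\phi'(e)=\phi(e)$ for some $e\in Q$. We claim that, uniformly in $(\iota,\phi)$,
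\begin{equation}\label{conf}
\E[\Delta(\iota,\phi)\mid(\iota,\phi)\text{ is a candidate}]\lesssim N^\zeta .
\end{equation}

\noindent{\em Proof of \eqref{conf}.}
Fix $e\in Q$. We split the pairs $(\iota',\phi')$ with $\phi'(e)=\phi(e)$ into two kinds.

For the first kind, $\iota'=\iota$ and the set $J=\{i:\phi'_{S_i}=\phi_{S_i}\}$ is nonempty. Given $J$, there are $\lesssim N^{h(Z)-h(S_J\cup\{e\})}$ such pairs. Each is a candidate with conditional probability at most $N^{\sum_{i\notin J}(\tau-h(S_i))}$. By Lemma \ref{Lblock}(b), their contribution is $\lesssim N^{\xi-\eps}\leq N^\zeta$.

For all remaining pairs, the selections of $\phi'_{S_1},\ldots,\phi'_{S_j}$ in round $\iota'$ are independent of the conditioning. Let $F$ be the set of edges of $P\sm Q$ on which $\phi'$ and $\phi$ have the same color. By Lemma \ref{Lfam}(a), the conditioning multiplies the probability that $(\iota',\phi')$ is a candidate by exactly $N^{\eta|F|}$. By Lemma \ref{Lfam}(e), the fraction of $\Phi$ that agrees with $\phi$ on $F\cup\{e\}$ is $\lesssim N^{-\kappa-\delta|F|}$. So the contribution of a given $F$ is
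$$\lesssim\Lambda N^{-\kappa-(\delta-\eta)|F|}\lesssim N^\zeta .$$
As there are $O(1)$ choices of $e$, $J$ and $F$, this proves \eqref{conf}.

\medskip
Order the candidates at random, and keep each one that precedes all others sharing a color with it on $Q$. Let $z$ be the number kept. A candidate is kept with probability $1/\Delta(\iota,\phi)$, so Jensen's inequality and \eqref{conf} give
$$\E z\gtrsim\Lambda N^{-\zeta}\approx N^\kappa .$$
By \eqref{EW}, for large $N$ there is an outcome with $z>N^{\eta/2}|W|$. Fix one, and note that $z\geq1$ forces $W\neq\emptyset$.

Let $L\geq\max\{|Z|,2/\eta\}$, so that (C2) holds. Each kept candidate gives an input in $W^c$ with output $\phi_Q$. The $gz$ colors so obtained lie in $A$, and they are distinct by our choice of candidates and Lemma \ref{Lfam}(a). This is (C1). Finally, $z$ is at most the number of colors of $H$, so \eqref{cost} and \eqref{k} give
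$$z^{c-1}p^g\leq(z^kp)^g\leq N^{(k\kappa-\beta)g+o(1)}\leq1$$
for large $N$, which is (C3).\qed

\section{Proof of Theorem \ref{lower}}\label{PLow}

In this section let $t=\lfloor n^2/(200(w+\log_2n))\rfloor$. If a $d$-dimensional subspace $V$ contains $t$ elements of $A$, then $e_A(V,V)\geq qt$. A uniform $q$-set can be coupled to contain, w.h.p., a $p$-random set with $p=2^{d-n-1}$. So it suffices to prove the following.

\begin{lemma}
If $A\sub\F_2^n$ is $2^{d-n-1}$-random, then w.h.p. some $d$-dimensional subspace contains at least $t$ elements of $A$.
\end{lemma}

\begin{proof}
Consider the pairs $(V,S)$ with $V$ a $d$-dimensional subspace and $S$ a $t$-subset of $V\sm\{0\}$. Let $X$ count those with $S\sub A$. If $(V,S)$ and $(V',S')$ are independent uniform pairs, then
$$\E X^2/(\E X)^2=\E\,p^{-|S\cap S'|}.$$
By the second moment method it is enough to show that this is $1+o(1)$.

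Condition on $V$ and $V'$, and let $i=\dim(V\cap V')$. Then
$$\Pr(|S\cap S'|=u)\,p^{-u}\leq\binom{2^i}{u}\Big(\frac{t}{q-1}\Big)^{2u}p^{-u}\leq\frac{y_i^u}{u!},
\qquad\text{where } y_i=8t^22^{i+w-d}.$$
So the conditional expectation of $p^{-|S\cap S'|}$ is at most $\sum_{u\leq t}y_i^u/u!$.

Our assumptions give $d\geq0.45n$ and $d/2-w\geq n/8$. If $i\leq d/2$, then $y_i\leq 8n^42^{-n/8}$ and the sum is $1+o(1)$. For any $i$, the sum is at most
$$(1+y_d)^t\leq(9t^22^w)^t\leq2^{5t(w+\log_2n)}\leq2^{n^2/40}$$
when $n$ is large.

Now $V$ has at most $4\cdot2^{i(d-i)}$ subspaces of dimension $i$, and each lies in $V'$ with probability at most $2^{-i(n-d)}$. Hence $\Pr(\dim(V\cap V')\geq i)\leq4\cdot2^{-i(i+w)}$. In particular
$$\Pr(\dim(V\cap V')>d/2)\leq4\cdot2^{-d^2/4}\leq4\cdot2^{-n^2/20},$$
so the dimensions above $d/2$ contribute $o(1)$.
\end{proof}

\section{Concluding remarks}\label{CR}

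Conjecture \ref{MPconj} as stated is settled by Theorem \ref{lower} and \eqref{ap}, but the true exponent of $\mu(A)$ for $\alpha<3/5$ is still unknown. The natural guess, made in \cite{Ste}, is the following.

\begin{conj}\label{weak}
W.h.p. $\mu(A)\leq\max\{q,q^3/N\}\,(\log N)^{O(1)}$.
\end{conj}

\noindent
Theorem \ref{lower} shows that the power of $\log N$ here must be at least 2. At $\alpha=1/2$, the one configuration that keeps our proof from doing better than $5/4$ is a graph $H$ with about $q$ vertices, degree $q^{1/4}$ and $q^{1/2}$ colors. For these values the inequalities $\kappa\geq2\delta$ and $\beta\delta\leq\kappa(\nu-\kappa)$ are both tight.

A companion question is Alon's conjecture \cite{Alon} that a random Cayley graph of density $p$ has independence number at most $p^{-1}(\log N)^{O(1)}$. Theorem \ref{upper} reaches the mean $ps^2$ only at $s=p^{-3/2}$, which is where the bound of \cite{AP} already stands, and we have no improvement to offer there.

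\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, The chromatic number of random Cayley graphs, {\em European J. Combin.} {\bf 34} (2013), 1232--1243.

\bibitem{AKKR} N. Alon, T. Kaufman, M. Krivelevich and D. Ron, Testing triangle-freeness in general graphs, {\em SIAM J. Discrete Math.} {\bf 22} (2008), 786--819.

\bibitem{ANSTV} N. Alon, I. Newman, A. Shen, G. Tardos and N. Vereshchagin, Partitioning multi-dimensional sets in a small number of ``uniform'' parts, {\em European J. Combin.} {\bf 28} (2007), 134--144.

\bibitem{AP} N. Alon and H. T. Pham, Random Cayley graphs and random sumsets, arXiv:2509.02561.

\bibitem{Bab} L. Babai, The Fourier transform and equations over finite abelian groups, lecture notes, University of Chicago.

\bibitem{BCCFV} A. Bhaskara, M. Charikar, E. Chlamt\'a\v{c}, U. Feige and A. Vijayaraghavan, Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph, {\em Proc. 42nd STOC} (2010), 201--210.

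\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, {\em J. Eur. Math. Soc.} {\bf 20} (2018), 1747--1757.

\bibitem{Chan} C. Chan, A. Al-Bashabsheh, J. B. Ebrahimi, T. Kaced and T. Liu, Multivariate mutual information inspired by secret-key agreement, {\em Proc. IEEE} {\bf 103} (2015), 1883--1913.

\bibitem{CLLSS} S. Chen, R. Lampe, J. Lee, Y. Seurin and J. Steinberger, Minimizing the two-round Even--Mansour cipher, {\em CRYPTO 2014}, LNCS 8616, 39--56.

\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon, Small subgraphs with large average degree, arXiv:2207.02170.

\bibitem{KPS} E. Kiltz, K. Pietrzak and M. Szegedy, Digital signatures with minimal overhead from indifferentiable random invertible functions, {\em CRYPTO 2013}, LNCS 8042, 571--588.

\bibitem{Li} Q. Li, Sharp Ramsey bounds and edge distribution in random Cayley graphs on finite abelian groups, arXiv:2612.34536.

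\bibitem{MP} B. Mennink and B. Preneel, Hash functions based on three permutations: a generic security analysis, {\em CRYPTO 2012}, LNCS 7417, 330--347.

\bibitem{Ste} J. Steinberger, The sum-capture problem for abelian groups, arXiv:1309.5582.

\end{thebibliography}

\end{document}
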